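\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\M}{\mathcal M}
\newcommand{\de}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\def\Re{{\sf Re}\,}
\def\id{{\sf id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Evolution families versus Littlewood's estimate]{Evolution families versus Littlewood's estimate in the Euclidean ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

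\begin{abstract}
We show that every Euclidean ball of sufficiently large dimension carries a mapping with parametric representation whose coefficients $a_k$ are not $O(k)$. Moreover, for some $\delta>0$, the best bound for $|a_k|$ valid in all Euclidean balls is not $O(k^{1+\delta})$. Thus the Bieberbach conjecture for the ball predicts the wrong order of growth.
\end{abstract}

\maketitle

\section{Introduction}

Loewner's equation \cite{Lo} was devised to estimate the coefficients of a univalent function $\zeta+a_2\zeta^2+\cdots$ in the unit disc $\D$. The sharp bound $|a_k|\le k$ had to wait for de Branges \cite{dB}, but the correct order of growth was found sixty years earlier by Littlewood \cite{Li}, who proved that $|a_k|<ek$.

In the Euclidean unit ball $\B^n$, $n\ge2$, normalized univalent mappings obey no coefficient bounds at all. The accepted substitute for the class $S$ is the compact class $S^0(\B^n)$ of mappings with {\sl parametric representation}, studied by Graham, Hamada and Kohr \cite{GHK}. These are the limits
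\[
f=\lim_{t\to\infty}e^t\varphi_{0,t},
\]
where $(\varphi_{s,t})$ is the evolution family of a normalized Herglotz vector field (see Subsection \ref{loewner}). Let $e_0,\dots,e_{n-1}$ be the standard basis of $\C^n$ and write
\[
\la f(\zeta e_0),e_0\ra=\sum_{k\ge1}a_k(f)\zeta^k .
\]
The Bieberbach conjecture for the ball asks whether $|a_k(f)|\le k$ for all $f\in S^0(\B^n)$. We refer to Bracci and Roth \cite{BR} for this formulation, and to \cite{Go}, \cite{Sc} for Gong's version in the polydisc. The inequality holds for $k=2$ (see \cite{GHK}, \cite{BR}), and it holds for every $k$ for some special mappings, such as those of the form $u(z)z$ with $u$ scalar \cite{HKK}. For the whole class, the growth theorem of \cite{GHK} and Cauchy's estimates give
\begin{equation}\label{square}
|a_k(f)|\le e^2(k+1)^2/4 .
\end{equation}
Littlewood's argument does not apply, because $\la f(\zeta e_0),e_0\ra$ need not be univalent.

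In this paper we prove that Littlewood's theorem itself is false in the ball.

\begin{theorem}\label{main1}
There exists $n_0$ such that for every $n\ge n_0$ there is a mapping $f\in S^0(\B^n)$ with
\[
\limsup_{k\to\infty}\frac{|a_k(f)|}{k}=+\infty .
\]
\end{theorem}

Hence the conjecture cannot be repaired by a constant, not even by one depending on the mapping. For bounds which do not depend on the dimension, as the conjectured one and \eqref{square}, the failure is by a power of $k$.

\begin{theorem}\label{main2}
Let $A_k:=\sup\{|a_k(f)|: f\in S^0(\B^n),\ n\ge1\}$. There exists $\delta>0$ such that
\[
\limsup_{k\to\infty}\frac{A_k}{k^{1+\delta}}=+\infty .
\]
\end{theorem}

We do not compute $n_0$ or $\delta$, and the method does not decide the order of growth in $\B^2$.

Bracci, Contreras and D\'{\i}az-Madrigal \cite{BCD} characterized the evolution families of the disc which come from semigroups: their Herglotz vector fields have separated variables. Our examples rely on the freedom which semigroups lack, namely that the vector field can be adapted at each instant to the position of many boundary points. Suppose that a boundary point stays on the sphere for a time $T$, with dilation $\alpha$. It can then be made to contribute about $e^T/\alpha^2$ to $a_k/k$. This quantity is at most $1$, with equality for the Koebe semigroup. We show in Theorem \ref{key} that $N$ points on one complex line can be carried to $N$ orthonormal vectors with $Ne^T/\alpha^2\ge cN^\eta$, where $\eta>0$.

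In Section \ref{moving} we give a condition of Pick type under which a prescribed motion of boundary points is realized by an evolution family. In Section \ref{profile} we construct a probability density which yields a self-similar motion in Hilbert space satisfying that condition. Theorem \ref{main2} is proved in Section \ref{spreading}. In Section \ref{fixed} we bring the $N$ points back together, iterate the construction in a fixed ball, and prove Theorem \ref{main1}. Self-similar constructions are a familiar source of large coefficients for bounded univalent functions of one variable; see \cite{CJ}.

\section{Preliminaries}

Hermitian products are linear in the first variable. The letters $c,C$ denote positive constants whose value may change.

\subsection{Loewner theory}\label{loewner}
Let $\M_n$ be the set of holomorphic maps $h:\B^n\to\C^n$ such that $h(0)=0$, $dh_0=\id$ and $\Re\la h(z),z\ra>0$ for $z\neq0$. A {\sl normalized Herglotz vector field} is a map $G:\B^n\times[0,+\infty)\to\C^n$, measurable in $t$, with $-G(\cdot,t)\in\M_n$ for all $t$. The following is proved in \cite{GHK} and \cite[Chapter 8]{GK}.

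\begin{theorem}\label{ode}
For such a $G$, the problem $\de_t\varphi_{s,t}(z)=G(\varphi_{s,t}(z),t)$ for a.e. $t\ge s$, $\varphi_{s,s}(z)=z$, has a unique locally absolutely continuous solution, and each $\varphi_{s,t}$ is a univalent self-map of $\B^n$. The limit $f=\lim_{t\to\infty}e^t\varphi_{0,t}$ exists uniformly on compacta, is univalent, and satisfies $\|f(z)\|\le\|z\|/(1-\|z\|)^2$.
\end{theorem}

By definition, $S^0(\B^n)$ is the set of these limits. If $G=-h$ does not depend on $t$, then $(\varphi_{0,t})$ is a semigroup and $f$ is the {\sl starlike} mapping determined by $df_z(h(z))=f(z)$.

\begin{definition}
A self-map $\psi$ of $\B^n$ is {\sl admissible of length $T$} if $\psi=\varphi_{0,T}$ for some normalized Herglotz vector field.
\end{definition}

By concatenating vector fields we see that compositions of admissible maps are admissible, and that lengths add. Likewise, $e^Tg\circ\psi\in S^0(\B^n)$ if $g\in S^0(\B^n)$ and $\psi$ is admissible of length $T$. If $h'\in\M_{n'}$ and $h''\in\M_{n''}$, then $(h'(z'),h''(z''))$ belongs to $\M_{n'+n''}$. Thus direct sums of admissible maps of equal length are admissible.

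\subsection{Boundary dilations}
For $x\in\de\B^n$ let
\[
\beta_x(z):=\frac{|1-\la z,x\ra|^2}{1-\|z\|^2}.
\]
We say that a holomorphic self-map $\psi$ of $\B^n$ {\sl sends $x$ to $y\in\de\B^n$} if $\beta_y\circ\psi\le\alpha\beta_x$ for some $\alpha<+\infty$. The least such $\alpha$ is the {\sl dilation}. By Julia's lemma \cite[Theorem 8.5.3]{Ru}, $\psi$ sends $x$ to some point if and only if $\liminf_{z\to x}(1-\|\psi(z)\|)/(1-\|z\|)$ is finite. This lower limit is then the dilation, and $y$ is the radial limit of $\psi$ at $x$.

Let $d_\B$ be the Kobayashi distance of the ball, which is not increased by holomorphic self-maps.

\begin{lemma}\label{window}
Let $\psi$ send $x$ to $y$ with dilation $\alpha$. Let $\zeta_\eps\in\D$ satisfy $(1-\zeta_\eps)/\eps\to s$ as $\eps\to0^+$, where $\Re s>0$. Then
\[
d_\B\big(\psi(\zeta_\eps x),(1-\alpha\eps s)y\big)\to0 .
\]
\end{lemma}

\begin{proof}
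Put $w=\psi(\zeta_\eps x)$ and $w'=(1-\alpha\eps s)y$. Rudin's Julia--Wolff--Carath\'eodory theorem \cite[Theorem 8.5.6]{Ru} gives $1-\la w,y\ra=\alpha\eps s+o(\eps)$ and $\|w-\la w,y\ra y\|^2=o(\eps)$. Hence $1-\|w\|^2$, $1-\|w'\|^2$ and $|1-\la w,w'\ra|$ are all asymptotic to $2\alpha\eps\,\Re s$. So $(1-\|w\|^2)(1-\|w'\|^2)/|1-\la w,w'\ra|^2\to1$, which is the assertion.
\end{proof}

\subsection{A test for coefficients}
We will control our mappings only at finitely many points. The next lemma turns such information into a lower bound for coefficients.

A {\sl Fej\'er weight} is a finitely supported function $w:\Z\to[0,1]$ for which there is an integer $j_*$ with $\sum_jw_je^{i(j-j_*)x}\ge0$ for all $x\in\R$. The basic example, for $N=2m-1$, is
\begin{equation}\label{fejer}
w_j=1-|j-m|/m\quad(1\le j\le N),\qquad\textstyle\sum_jw_j=(N+1)/2 .
\end{equation}

\begin{lemma}\label{test}
Let $F(\zeta)=\sum_{k\ge1}a_k\zeta^k$ with $|a_k|\le Bk^{1+\delta}$, where $0\le\delta\le1$. Let $w$ be a Fej\'er weight, $|\omega|=1$ and $0<\sigma\le\theta\le1$. Assume that $\theta|j-j_*|\le1$ on the support of $w$. Then, with $C$ an absolute constant,
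\[
\Big|\sum_jw_jF(\omega e^{-\sigma+ij\theta})\Big|\le CB\sigma^{-2-\delta}.
\]
\end{lemma}

\begin{proof}
Let $W(x)=\sum_jw_je^{i(j-j_*)x}\ge0$. Since $k^\delta e^{-\sigma k/2}\le(2/\sigma)^\delta$, the left hand side is at most
\[
2B\sigma^{-\delta}\sum_{k\ge1}ke^{-\sigma k/2}W(k\theta)
\le2B\sigma^{-\delta}\sum_j\frac{w_j}{|1-e^{-\sigma/2+i(j-j_*)\theta}|^2}.
\]
The denominators are at least $c\sigma^2(1+|j-j_*|)^2$.
\end{proof}

\section{Moving boundary points}\label{moving}

Let $x_1(t),\dots,x_N(t)$, $0\le t\le T$, be $C^1$ curves of unit vectors which are pairwise distinct for every $t$. Let $\lambda(t)$ be a continuous real function. Define a Hermitian matrix $L(t)$ by
\[
L_{jl}:=\frac{d}{dt}\log(1-\la x_j,x_l\ra)\quad(j\ne l),\qquad L_{jj}:=\lambda .
\]
We are interested in the condition
\begin{equation}\label{pick}
\sum_{j,l}w_j\overline{w_l}L_{jl}\ \ge\ \frac12\Big\|\sum_jw_j(x_j-\dot x_j)\Big\|^2\qquad\text{for all }w\in\C^N .
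\end{equation}

\begin{proposition}\label{steer}
Suppose that the curves lie in $\C^n$ and that \eqref{pick} holds for all $t$. Then there is an admissible self-map of $\B^n$ of length $T$ which sends each $x_j(0)$ to $x_j(T)$ with dilation at most $\exp\int_0^T\lambda(t)\,dt$.
\end{proposition}

The proof adapts the ``lurking isometry'' argument of Pick interpolation (see \cite{AM}, \cite{BTV}). For regular boundary points of evolution families in the disc, see \cite{BCDG}.

\begin{proof}
Fix $t$, and let $u_j=(x_j-\dot x_j)/2$ and $v_j=(x_j+\dot x_j)/2$. Then
\begin{equation}\label{der}
\frac{d}{dt}(1-\la x_j,x_l\ra)=2\big(\la u_j,u_l\ra-\la v_j,v_l\ra\big).
\end{equation}
By \eqref{pick}, the matrix $(L_{jl}/2-\la u_j,u_l\ra)$ is positive semidefinite. Let $c_j\in\C^N$ be the rows of its square root, and put $\gamma_j=(u_j,c_j)\in\C^n\oplus\C^N$. Thus $\la\gamma_j,\gamma_l\ra=L_{jl}/2$. From \eqref{der} we get, for all $j,l$,
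\[
(1-\la x_j,x_l\ra)\la\gamma_j,\gamma_l\ra=\la u_j,u_l\ra-\la v_j,v_l\ra,
\]
both sides being zero for $j=l$. This says that the vectors $x_j\otimes\gamma_j$ have the same Gram matrix as the vectors $(-v_j,c_j)$. Hence there is a partial isometry $W$, whose initial space is the span of the $x_j\otimes\gamma_j$, such that $W(x_j\otimes\gamma_j)=(-v_j,c_j)$. It is a Borel function of $t$, being the product of a continuous matrix and the Moore--Penrose inverse of a continuous matrix.

For $z\in\B^n$ the operator $W(z\otimes\cdot)$ has norm at most $\|z\|$. So the equation
\[
\gamma=(z,0)+W(z\otimes\gamma)
\]
has a unique solution $\gamma=(u,c)$, holomorphic in $z$, and $\gamma=(z,0)+O(\|z\|^2)$. Put $v=z-u$, so that $W(z\otimes\gamma)=(-v,c)$, and define $h(z,t):=u-v$. Then $h(z,t)=z+O(\|z\|^2)$ and
\begin{equation}\label{diag}
\Re\la h(z,t),z\ra=\|u\|^2-\|v\|^2=\|\gamma\|^2-\|W(z\otimes\gamma)\|^2\ge(1-\|z\|^2)\|\gamma\|^2 .
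\end{equation}
Therefore $-h$ is a normalized Herglotz vector field on $[0,T]$. Since $W^*W$ fixes $x_j\otimes\gamma_j$, we also have $\la v,v_j\ra+\la c,c_j\ra=\la z,x_j\ra\la\gamma,\gamma_j\ra$, that is,
\begin{equation}\label{cross}
\la u,u_j\ra-\la v,v_j\ra=(1-\la z,x_j\ra)\la\gamma,\gamma_j\ra .
\end{equation}

Let $z(t)$ be a trajectory, so that $z=u+v$ and $\dot z=v-u$. By \eqref{cross} and \eqref{diag}, for almost every $t$,
\[
\frac{d}{dt}\log(1-\la z,x_j\ra)=2\la\gamma,\gamma_j\ra,\qquad\frac{d}{dt}\log(1-\|z\|^2)\ge2\|\gamma\|^2 .
\]
Consequently
\[
\frac{d}{dt}\log\beta_{x_j(t)}(z(t))\le4\Re\la\gamma,\gamma_j\ra-2\|\gamma\|^2\le2\|\gamma_j\|^2=\lambda,
\]
and it remains to integrate.
\end{proof}

\begin{remark}\label{any}
Condition \eqref{pick} always holds when $\lambda$ is large enough. So any $C^1$ motion of finitely many distinct boundary points is realized with finite dilations.
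\end{remark}

Only the Gram matrix of the motion matters, and we may therefore design it in an infinite dimensional space.

\begin{corollary}\label{gram}
Suppose that the curves $x_j(t)$ lie in a Hilbert space and are linearly independent for every $t$. Let $S(t)$ be a norm continuous family of skew-Hermitian operators, and assume that \eqref{pick} holds with $\dot x_j$ replaced by $X_j:=\dot x_j-Sx_j$. Let $y_1,\dots,y_N\in\C^n$ have the Gram matrix of the $x_j(0)$. Then some admissible map of length $T$ sends the $y_j$ to points having the Gram matrix of the $x_j(T)$, with dilations at most $\exp\int_0^T\lambda(t)\,dt$.
\end{corollary}

\begin{proof}
Let $P$ be the orthogonal projection onto the span of the $x_j(t)$, and write $PX_j=\sum_lB_{jl}x_l$. The Gram matrix $\Gamma$ of the $x_j$ satisfies $\dot\Gamma=B\Gamma+\Gamma B^*$. Define $y_j(t)$ by $\dot y_j=\sum_lB_{jl}y_l$ and $y_j(0)=y_j$. Their Gram matrix solves the same linear equation, so it equals $\Gamma(t)$. Hence $L$ is unchanged, and $\|\sum w_j(y_j-\dot y_j)\|=\|P\sum w_j(x_j-X_j)\|$. Thus Proposition \ref{steer} applies to the curves $y_j(t)$.
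\end{proof}

\section{A self-similar profile}\label{profile}

In this section functions are defined for $\xi>0$, and $(u*v)(\xi)=\int_0^\xi u(y)v(\xi-y)\,dy$. For a parameter $\nu\in[2,2.1]$ let
\begin{gather*}
b:=(1+\xi^\nu)^{-1/\nu},\qquad\rho:=1-b,\qquad p:=\rho'=\xi^{\nu-1}b^{\nu+1},\\
r:=\xi p=b(1-b^\nu),\qquad\chi:=\rho/\xi,\qquad U(\xi):=\exp\Big(-\int_0^\xi\chi\Big).
\end{gather*}
Thus $p$ is a probability density, and $p*p\le2\sup_{[\xi/2,\xi]}p\le Cp$. At infinity, $p\sim\xi^{-2}$ and $U=O(1/\xi)$. Since $\chi$ is bounded, we can define
\begin{gather*}
\mu:=\sum_{m\ge1}\frac{(-1)^{m-1}}{m!}\chi^{*m},\qquad q:=\xi\mu,\qquad V(\xi):=1-\int_0^\xi\mu,\\
J:=p*p-\big(\nu-1+(\nu+1)b^\nu\big)p .
\end{gather*}

\begin{lemma}\label{basic}
The function $\mu$ is a positive probability density, $\mu'$ is integrable, and $\mu=O(\xi^{-3}\log\xi)$ at infinity. The function $\xi q'/q$ is continuous and bounded. Moreover,
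\begin{gather}
q=V*p,\qquad q'=p-\mu*p,\qquad\mu\ge\chi V,\qquad0<V\le U\le1,\label{rel1}\\
\nu q+\xi q'=-V*J,\qquad\xi q'\le\nu q.\label{rel2}
\end{gather}
\end{lemma}

\begin{proof}
From $\xi\chi^{*m}=m\,\rho*\chi^{*(m-1)}$ we obtain $q=\rho-\mu*\rho=V*p$, and then $q'=p-\mu*p$. The functions $\xi V$ and $V*b$ vanish at $0$ and have the same derivative $V-q$. Hence
\[
\xi V=V*b .
\]
(This is the equation satisfied by the density of a self-decomposable law; see \cite{SY}.) It shows that $V$ has no first zero. So $V>0$, $q>0$, and $V$ is decreasing. It follows that $q=V*p\ge\rho V$, that is, $-V'=\mu\ge\chi V$. Therefore $V\le U$, and $\int_0^\infty\mu=1$. At infinity, $\xi V\le U*b=O(\xi^{-1}\log\xi)$, and so $q=V*p=O(\xi^{-2}\log\xi)$.

Now differentiate $q(\xi)=\int_0^1V(\xi(1-x))r(\xi x)\,dx/x$. Since $\xi V'=-V*p$ and $\xi r'=((\nu+1)b^\nu-1)r$, we get
\[
\xi q'=V*\big[((\nu+1)b^\nu-1)p-p*p\big].
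\]
This gives \eqref{rel2} and $|\xi q'|\le Cq$. Finally, $|\mu'|\le C\mu/\xi$, which is integrable because $\mu\le\chi=O(\xi^{\nu-1})$ near $0$.
\end{proof}

The next inequality is the heart of the construction. It will let us expand a whole curve on the sphere at the rate $2/\nu$, and the essential point is that this rate is less than $1$.

\begin{proposition}\label{ineq}
For every $\nu>2$ sufficiently close to $2$,
\begin{equation}\label{fisher}
(\nu q+\xi q')^2\le4\nu rq\qquad\text{on }(0,+\infty).
\end{equation}
\end{proposition}

\begin{proof}
Let $R:=r/\nu$ and
\[
D(\xi):=\int_0^\xi\Big(1-\frac{\chi(y)}{\chi(\xi)}\Big)_+p(\xi-y)\,dy .
\]
Consider the following three inequalities, which involve only explicit functions:
\[
\text{(a) }D<R,\qquad\text{(b) }U*p<R\Big(\frac{\nu+\rho}{\nu-\rho}\Big)^2,\qquad\text{(c) }U*(J_+^2/p)<4\nu r .
\]

\medskip\noindent{\bf Step 1.} {\sl Inequalities (a), (b), (c) imply \eqref{fisher}.}

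We have to show that $|q+\xi q'/\nu|\le2\sqrt{Rq}$. By the Cauchy--Schwarz inequality and (c),
\[
(V*J_+)^2\le(V*p)\,\big(V*(J_+^2/p)\big)\le4\nu rq .
\]
In view of \eqref{rel2}, this gives $q+\xi q'/\nu\ge-2\sqrt{Rq}$.

Where $q\le R$, the upper bound follows from $\xi q'\le\nu q$. Suppose that $q>R$. By \eqref{rel1} and (a),
\[
\xi(\mu*p)-\rho q\ge\int_0^\xi\big(\xi\chi(y)-\rho(\xi)\big)V(y)p(\xi-y)\,dy\ge-\rho D\ge-\rho R .
\]
Since $\xi q'=r-\xi(\mu*p)$, it follows that
\[
q+\xi q'/\nu\le q+R-\frac{\rho}{\nu}(q-R).
\]
On the other hand, (b) and $q\le U*p$ give $\sqrt q-\sqrt R\le\frac\rho\nu(\sqrt q+\sqrt R)$. Hence $\frac\rho\nu(q-R)\ge(\sqrt q-\sqrt R)^2$, and the upper bound follows.

\medskip\noindent{\bf Step 2.} {\sl Inequalities (a), (b), (c) hold for $\nu=2$.}

Put $H(\xi):=1+\sqrt{1+\xi^2}$ and $s:=\xi b=\sqrt{1-b^2}$. Then
\[
U=\frac2H=\frac{2b}{1+b},\qquad r=\rho b(1+b),\qquad\xi^2p=s^3,\qquad r^2=s^3p .
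\]
We shall also use the following two facts, in which $0\le y\le\xi$ and $x:=\xi/H(\xi)=\sqrt{\rho/(2-\rho)}$:
\begin{equation}\label{H}
\frac{U(y)}{U(\xi)}\le1+\frac{\xi-y}{H(y)},\qquad\int_0^\xi H^{-2}=\frac x2+\frac{x^3}6\le\frac{2x}3 .
\end{equation}

{\sl Proof of (a).} We have $\chi'=b^2(b^2+b-1)/(1+b)$. Let $\xi_*=1.2720\ldots$ be the point where $b^2+b=1$. Then $\chi$ is increasing and concave on $[0,\xi_*]$ and decreasing afterwards, and its maximum is $\chi_*=0.30028\ldots$.

If $\xi\le1/\sqrt2$, concavity gives $D\le\xi^{-1}\int_0^\xi r$. On $(0,1/\sqrt2)$ we have $(\xi r)'=3b^2r>2r$. So $D<r/2=R$.

Let $\xi\ge1/\sqrt2$, that is, $b^2\le2/3$. For $0<t\le\chi_*$ put
\[
I(t):=\int_0^{\xi_*}(1-\chi/t)_+=\int_0^1\chi^{-1}(tu)\,du,
\]
where $\chi^{-1}$ is the inverse of $\chi|_{[0,\xi_*]}$. This inverse is convex and vanishes at $0$, so $I(t)/t$ is increasing. Moreover,
\[
I(\chi_*)=\xi_*-\chi_*^{-1}\log(H(\xi_*)/2)=0.375\ldots<1.26\,\chi_* .
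\]
Since $\max p=2/\sqrt{27}<0.385$, we obtain $D\le0.385\,I(\chi(\xi))<\chi/2$. Finally, $R=\chi s(1+b)/2\ge\chi/2$, because $s^2(1+b)^2=1+b(2-2b^2-b^3)\ge1$.

{\sl Proof of (b).} Write $U*p=U(\rho+E)$. The right hand side of (b) equals $U\rho(2+\rho)^2/4$, so we need
\[
E<\rho^2(4+\rho)/4 .
\]
From $U*p\le\rho$ we get $E\le\rho^2/(2b)$. This suffices if $\rho\le0.55$, since then $b(4+\rho)=b(5-b)>2$.

Let $\rho\ge0.55$. We have $\int_0^\xi r^2\le\int_0^\xi(1-b^2)p=\rho^2(3-\rho)/3$. By \eqref{H}, $E\le r*(1/H)$, and the Cauchy--Schwarz inequality yields
\[
E^2\le\frac29\,\frac{3-\rho}{\sqrt{2-\rho}}\,\rho^{5/2}\le\frac{\sqrt2}3\rho^{5/2}<\frac12\rho^{5/2}.
\]
This suffices, since $\rho^{3/2}(4+\rho)^2>8$ for $\rho\ge0.55$.

{\sl Proof of (c).} We have $\xi^2(p*p)=2(s^3*p)+2(r*r)$. As $s$ is increasing, $s^3*p\le\rho s^3$. Also,
\[
r*r\le\int_0^\xi r^2=\int_0^s\frac{u^4\,du}{\sqrt{1-u^2}}\le s^5\int_0^1\frac{u^4\,du}{\sqrt{1-u^2}}\le\frac{3\pi}{16}s^3 .
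\]
Therefore
\[
J/p\le2\rho+\tfrac{3\pi}8-1-3b^2\le2.2\,\rho .
\]
The last inequality holds because $3\pi/8<1.18$ and $3b^2-0.2\,b+0.02>0$. Using \eqref{H} and $r^2\le p$, we get
\[
U*(\rho^2p)\le U\Big(\frac{\rho^3}3+(\rho^2r)*\frac1H\Big)\le U\Big(\frac{\rho^3}3+\Big(\frac{\rho^5}5\cdot\frac23\Big)^{1/2}\Big)\le0.7\,\rho U\le1.4\,r .
\]
Hence $U*(J_+^2/p)\le4.84\cdot1.4\,r<7r$, which is stronger than (c).

\medskip\noindent{\bf Step 3.} {\sl Inequalities (a), (b), (c) persist for $\nu$ close to $2$.}

All the estimates in this step are uniform in $\nu\in[2,2.1]$.

As $\xi\to0$ we have $p\sim\xi^{\nu-1}$ and $\chi\sim\xi^{\nu-1}/\nu$. Hence $D/R$ tends to $1-\nu\int_0^1(u(1-u))^{\nu-1}du<1$, and $J<0$ for small $\xi$. The left hand side of (b) is at most $\rho$, while its right hand side is
\[
\rho\Big(1+\Big(\frac4\nu-\frac{\nu+1}2\Big)\rho+O(\rho^2)\Big),\qquad\text{where }\frac4\nu-\frac{\nu+1}2>\frac13 .
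\]
So (a), (b), (c) hold on an interval $(0,\xi_0]$ which does not depend on $\nu$.

As $\xi\to\infty$ we have $\xi r\to1$ and $\xi U\to u_\nu$, where $u_\nu$ is continuous in $\nu$ and $u_2=2$. Since $\chi$ decreases outside a fixed bounded interval, $D=O(\xi^{-2})$. If $0\le w\le Cp$, then
\[
\xi(U*w)=(\xi U)*w+U*(\xi w)\to u_\nu\int_0^\infty w,
\]
the second summand being $O(\xi^{-1}\log\xi)$. This applies to $w=p$ and to $w=J_+^2/p$. Thus in each of (a), (b), (c) the quotient of the left hand side by the right hand side extends continuously to the compact set $[\xi_0,+\infty]\times[2,2.1]$. For $\nu=2$ its value at infinity is, respectively, $0$, $4/9$, and at most $7/8$. By Step 2 and compactness, the three quotients remain less than $1$ for $\nu$ close to $2$.
\end{proof}

From now on we fix $\nu>2$ such that \eqref{fisher} holds. We write $\|F\|_p$ and $\|F\|_\mu$ for the norms in $L^2(p\,d\xi)$ and $L^2(\mu\,d\xi)$. The heavy tail of $p$ has the following consequence.

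\begin{lemma}\label{local}
For every $\eps>0$ and every integer $d\ge1$ there is $C$ such that all bounded functions $F\in C^d[0,+\infty)$ satisfy
\[
|F(0)|\le(1+\eps)\|F\|_p+C\sup|F^{(d)}|,\qquad\|F-F(0)\|_\mu\le\eps\|F\|_p+C\sup|F^{(d)}| .
\]
\end{lemma}

\begin{proof}
Let $\eps_1>0$ be small. By Lemma \ref{basic} we can choose $X\ge1$ such that $\rho(X)\ge1-\eps_1$ and $\mu\le\eps_1^2p$ on $[X,+\infty)$. Let $Y\ge X$, and let $P$ be the Taylor polynomial of $F$ at $0$ of degree $d-1$. On $[0,2Y]$ we have $|F-P|\le E:=(2Y)^d\sup|F^{(d)}|$.

Since $p\ge cY^{-2}$ on $[Y,2Y]$, the mean of $|F|^2$ over this interval is at most $CY\|F\|_p^2$. All norms on the polynomials of degree less than $d$ are equivalent. After rescaling, this gives
\[
\sup_{[0,Y]}|P'|\le C_dY^{-1}\big(Y^{1/2}\|F\|_p+E\big).
\]
Fix $Y$ so large that $C_dXY^{-1/2}\le\eps_1$. Then
\[
\Delta:=\sup_{[0,X]}|F-F(0)|\le\eps_1\|F\|_p+C\sup|F^{(d)}| .
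\]
The lemma now follows from $\rho(X)^{1/2}|F(0)|\le\|F\|_p+\Delta$ and $\|F-F(0)\|_\mu\le\Delta+\eps_1\|F\|_p+\eps_1|F(0)|$.
\end{proof}

\section{Spreading an arc}\label{spreading}

Both main theorems are deduced from the following one.

\begin{theorem}\label{key}
There exist $\eta,c,C>0$ such that for every large integer $N$ there are $\theta,\alpha,T>0$ satisfying
\[
\theta\le CN^{-5},\qquad1/\theta\le\alpha\le CN^{10},\qquad Ne^T/\alpha^2\ge cN^\eta,
\]
with the following property. If $\zeta_1,\dots,\zeta_N\in\de\D$ and $|\zeta_j-e^{ij\theta}|\le N^{-6}$, then some admissible self-map of $\B^{N+1}$ of length $T$ sends $\zeta_je_0$ to $e_j$ with dilation at most $\alpha$, for $j=1,\dots,N$.
\end{theorem}

\begin{proof}
Constants in this proof do not depend on $N$ or on the $\zeta_j$. Write $\widehat u(y)=\int_0^\infty u(\xi)e^{i\xi y}d\xi$. For $\tau>0$ and $j=0,\dots,N$, define linearly independent unit vectors in $L^2(0,+\infty)$ by
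\[
x_j^\tau(\xi):=\xi^{-1/2}q(\xi/\tau)^{1/2}e^{i\xi j/N},\qquad\text{so that}\quad\la x_j^\tau,x_l^\tau\ra=\widehat\mu\big(\tau(j-l)/N\big).
\]
The vector $x_0^\tau$ is only auxiliary, and the sums below run over $1,\dots,N$.

Suppose that $\tau$ grows according to $\dot\tau=\ell\tau$, with $0<\ell\le1$ constant. Then $x_j=x_j^\tau$ is a $C^1$ curve, and
\begin{equation}\label{vel}
\dot x_j=-\ell\,m(\xi/\tau)\,x_j,\qquad m:=\xi q'/(2q),
\end{equation}
where $m$ is bounded and continuous. The Fourier transform of $q'=p-\mu*p$ reads $-y\widehat\mu\,'(y)=\widehat p(y)(1-\widehat\mu(y))$. Hence $L_{jl}=\ell\,\widehat p(\tau(j-l)/N)$ for $j\ne l$. Since $\widehat p(0)=1$, we obtain
\begin{equation}\label{form}
\sum_{j,l}w_j\overline{w_l}L_{jl}=\ell\|F\|_p^2+(\lambda-\ell)\|w\|^2,\qquad F(\xi):=\sum_jw_je^{i\tau\xi j/N}.
\end{equation}

As $\nu>2$, we can fix $\eps\in(0,1/4)$ and an integer $d\ge1$ such that
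\[
\eta:=1-32\eps-(1+1/d)(2-\nu/2)>0 .
\]
Let $\mu_1=\int_0^\infty\xi\mu\,d\xi$ and fix $M\ge\max\{1,\,1/\mu_1,\,2\pi\int_0^\infty|\mu'|\}$. Put
\[
\theta:=\mu_1N^{-5},\qquad\tau_0:=N^{-4},\qquad\tau_1:=N^{-1/d},\qquad\tau_2:=MN .
\]
The required map is a composition of four admissible maps.

\medskip\noindent{\bf Step 1.} {\sl Leaving the line.}

Choose $y_1,\dots,y_N\in\C^{N+1}$ such that $e_0,y_1,\dots,y_N$ have the Gram matrix of $x_0^{\tau_0},\dots,x_N^{\tau_0}$. Since $\int\xi^{3/2}\mu\,d\xi<+\infty$, we have $\widehat\mu(y)=1+i\mu_1y+O(|y|^{3/2})$. Thus both $\la y_j,e_0\ra$ and $\zeta_j$ are of the form $1+ij\theta+O(N^{-6})$. It follows that both unit vectors $\zeta_je_0$ and $y_j$ can be written as
\[
e^{i\vartheta}\sqrt{1-\|x'\|^2}\,e_0+x',\qquad x'\perp e_0,\quad\|x'\|=O(N^{-3}),\quad\vartheta=j\theta+O(N^{-6}).
\]
Join them in time $1/N$ by a curve $z_j(t)$, interpolating $\vartheta$ and $x'$ linearly. Then $\|\dot z_j\|=O(1)$ and
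\[
1-\la z_j,z_l\ra=-i(j-l)\theta+O(N^{-6}),\qquad\frac d{dt}\la z_j,z_l\ra=O(N^{-5}).
\]
So the points stay distinct, and $L_{jl}=O(1)$ for $j\ne l$. Hence \eqref{pick} holds with $\lambda=CN$. By Proposition \ref{steer}, an admissible map sends $\zeta_je_0$ to $y_j$ with dilations at most $e^C$.

\medskip\noindent{\bf Step 2.} {\sl From $\tau_0$ to $\tau_1$, almost at the Koebe rate $1/2$.}

Let $\ell=1/2+\eps$ and $\lambda=1/2+2\eps$. The function $x_0$ is real and has norm one, so $\la\dot x_0,x_0\ra=0$. Thus the skew-Hermitian operator $S:=\la\cdot,x_0\ra\dot x_0-\la\cdot,\dot x_0\ra x_0$ maps $x_0$ to $\dot x_0$. By \eqref{vel}, $X_j:=\dot x_j-Sx_j=Qx_j$, where $Q$ is an operator with $\|Q\|\le3\sup|m|$ and $Qx_0=0$. Therefore
\[
\sum_jw_j(x_j-X_j)=F(0)x_0+(\id-Q)\Big(\sum_jw_jx_j-F(0)x_0\Big).
\]
The norm of this vector is at most $|F(0)|+C\|F-F(0)\|_\mu$. For $\tau\le\tau_1$ we have
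\[
\sup|F^{(d)}|\le\tau^d\sum_j|w_j|\le N^{-1/2}\|w\| .
\]
Applying Lemma \ref{local} with a sufficiently small parameter, we find for all large $N$ that
\[
\frac12\Big\|\sum_jw_j(x_j-X_j)\Big\|^2\le\Big(\frac12+\eps\Big)\|F\|_p^2+\eps\|w\|^2 .
\]
By \eqref{form}, Corollary \ref{gram} applies. The length of this step is $T_2=\ell^{-1}\log(\tau_1/\tau_0)\le8\log N$, and the dilations are at most $\alpha_2:=e^{\lambda T_2}$. Note that
\[
\tau_1/\tau_0\le\alpha_2\le N^8,\qquad e^{T_2}/\alpha_2^2=e^{-4\eps T_2}\ge N^{-32\eps}.
\]

\medskip\noindent{\bf Step 3.} {\sl From $\tau_1$ to $\tau_2$, at the rate $2/\nu$.}

Let $\ell=\lambda=2/\nu$. Inequality \eqref{fisher} says precisely that $\frac12(1+\ell m)^2\mu\le\ell p$. By \eqref{vel},
\[
\frac12\Big\|\sum_jw_j(x_j-\dot x_j)\Big\|^2=\frac12\int_0^\infty|F|^2(1+\ell m)^2\mu\,d\xi\le\ell\|F\|_p^2 .
\]
So Corollary \ref{gram} applies with $S=0$. The dilations are at most $\alpha_3:=\tau_2/\tau_1=MN^{1+1/d}$, and the length $T_3$ satisfies
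\[
e^{T_3}/\alpha_3^2=\alpha_3^{\nu/2-2}=cN^{-(1+1/d)(2-\nu/2)} .
\]

\medskip\noindent{\bf Step 4.} {\sl Reaching the basis vectors.}

The points now have Gram matrix $I+E$, where $E_{jj}=0$ and, for $j\ne l$,
\[
E_{jl}=\widehat\mu(M(j-l))=\frac iM\int_0^\infty\mu'(\xi)\frac{e^{iM\xi(j-l)}}{j-l}\,d\xi .
\]
By Hilbert's inequality, the matrix $(1/(j-l))_{j\ne l}$ has norm at most $\pi$. Hence $\|E\|\le1/2$.

Let $\Gamma_t=I+(1-t)E$ for $0\le t\le1$. There is an orthonormal system $v_1,\dots,v_N$ such that the curves $z_j(t)=\sum_l(\Gamma_t^{1/2})_{jl}v_l$ start at our points. Along them the right hand side of \eqref{pick} is at most $C\|w\|^2$. For $j\ne l$ we have $L_{jl}=E_{jl}/(1-(1-t)E_{jl})$, so that $|L_{jl}-E_{jl}|\le2|E_{jl}|^2$. Since $\sum_l|E_{jl}|^2\le1/4$, the off-diagonal part of $L$ has norm at most $1$. Thus \eqref{pick} holds with $\lambda=C$.

Finally, move $v_j$ to $e_j$ along $e^{tA}v_j$, $0\le t\le1$, where $A$ is skew-Hermitian and $\|A\|\le\pi$. Again \eqref{pick} holds with $\lambda=C$. So the dilations in this step are bounded.

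\medskip
The composition of the four maps has length $T\ge T_2+T_3$ and dilations at most $\alpha:=C\alpha_2\alpha_3$, with $C\ge1$. We have $\alpha\ge\tau_2/\tau_0=MN^5\ge1/\theta$ and $\alpha=O(N^{10})$. The bound $Ne^T/\alpha^2\ge cN^\eta$ follows from Steps 2 and 3.
\end{proof}

The contributions of the $N$ orthogonal points can be added up by a single quadratic shear, of the kind considered in \cite{Br}.

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\delta=\min\{1,\eta/20\}$. If the theorem fails for this $\delta$, then by \eqref{square} there is $B$ such that $A_k\le Bk^{1+\delta}$ for all $k$.

Let $N$ be large and odd, and let $\psi$ be given by Theorem \ref{key} for $\zeta_j=e^{ij\theta}$. Write $z=(z_0,z')\in\C\times\C^N$ and $Q=z_1^2+\cdots+z_N^2$. The map $h(z)=(z_0-Q,z')$ belongs to $\M_{N+1}$, and the corresponding starlike mapping is $g(z)=(z_0+Q,z')$. Hence $f:=e^Tg\circ\psi\in S^0(\B^{N+1})$.

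Put $\sigma=1/(200\alpha)$ and $p_j=e^{-\sigma+ij\theta}e_0$. Then $\beta_{e_j}(\psi(p_j))\le\alpha\sigma/2=1/400$. For $z\in\B^{N+1}$ and any unit vector $x$ one has
\[
\|z-x\|^2\le2|1-\la z,x\ra|\le4\beta_x(z).
\]
So $\|\psi(p_j)-e_j\|\le1/10$. The function $z_0+Q$ is $3$-Lipschitz on the closed ball and equals $1$ at $e_j$. Thus $\Re\la f(p_j),e_0\ra\ge e^T/2$ for $j=1,\dots,N$.

Lemma \ref{test}, with the weight \eqref{fejer}, now gives $Ne^T\le CB\alpha^{2+\delta}$. Therefore $N^\eta\le CBN^{10\delta}\le CBN^{\eta/2}$, which is false for large $N$.
\end{proof}

\section{Iteration in a fixed dimension}\label{fixed}

Let $K(\zeta)=\zeta/(1-\zeta)^2$, and let $\kappa_t=K^{-1}(e^{-t}K)$ be the Koebe semigroup. We also write $\kappa_t$ for the admissible self-map of a ball obtained by applying $\kappa_t$ to each coordinate. It sends every basis vector to itself. For $\Re s>0$ let
\[
\Theta(s):=K^{-1}(s^{-2})=\exp\big(-2\operatorname{arsinh}(s/2)\big).
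\]
Directly from the definitions,
\begin{equation}\label{koebe}
\lim_{t\to\infty}\kappa_t(1-e^{-t/2}s)=\Theta(s).
\end{equation}
The function $\Theta$ extends holomorphically across the segment $(-2i,2i)$. For $-2<y<2$ we have $\Theta(-iy)=e^{2i\arcsin(y/2)}$ and, as $\eps\to0^+$,
\begin{equation}\label{theta}
\Theta(-iy+\eps s)=\Theta(-iy)\Big(1-\frac{\eps s}{\sqrt{1-y^2/4}}+o(\eps)\Big).
\end{equation}

We first construct a semigroup which brings $e_1,\dots,e_N$ together, at a cost independent of $N$. The use of the quadratic form $Q$ in it is akin to Muir's extension operator \cite{Mu}.

\begin{lemma}\label{merge}
Let $c_0=4e^{-3/8}$. There is a semigroup $(\Phi_t)$ in $\B^{N+1}$, with $\Phi_t$ admissible of length $t$, such that for $j=1,\dots,N$ and $\Re s>0$,
\[
\lim_{t\to\infty}\Phi_t\big((1-e^{-t/2}s)e_j\big)=\Theta(c_0s)e_0 .
\]
\end{lemma}

\begin{proof}
With $Q=z_1^2+\cdots+z_N^2$, set
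\[
u:=\frac{1-z_0}{1+z_0}-\frac{Q}{(1+z_0)^2},\qquad h(z):=\Big(z_0u-Q,\ \Big(1-\frac Q{1+z_0}\Big)z'\Big).
\]
Then $h(z)=z+O(\|z\|^2)$ and $\Re u\ge(1-\|z\|^2)/|1+z_0|^2>0$. Moreover,
\[
\Re\la h(z),z\ra=|z_0|^2\Re u+\|z'\|^2-\Re\Big(Q\,\frac{\overline{z_0}+\|z\|^2}{1+z_0}\Big).
\]
The last fraction has modulus less than $1$, because
\[
|1+z_0|^2-\big|z_0+\|z\|^2\big|^2=(1-\|z\|^2)(1+2\Re z_0+\|z\|^2)>0 .
\]
Since $|Q|\le\|z'\|^2$, it follows that $h\in\M_{N+1}$. Let $(\Phi_t)$ be the semigroup generated by $-h$.

The real plane spanned by $e_0$ and $e_j$ is invariant. On it we use the coordinates $u$ and $v=z_j/(1+z_0)$, so that $(1-z_0)/(1+z_0)=u+v^2$. In these coordinates the equation $\dot z=-h(z)$ becomes
\[
\dot u=u\Big(\frac{1-u^2}2-v^2+\frac{v^4}2\Big),\qquad\dot v=-v\Big(1-\frac{u(1-u-v^2)}2\Big).
\]
Let $0<s<1/4$, and start from $(1-e^{-t/2}s)e_j$. Thus $v(0)=1-e^{-t/2}s$ and $u(0)=1-v(0)^2\le2se^{-t/2}$. For $0\le\tau\le t$ the equations give $0<v(\tau)\le e^{-7\tau/8}$ and $u(\tau)\le u(0)e^{\tau/2}<1/2$, as well as
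\[
\frac d{d\tau}\log\frac u{\sqrt{1-u^2}}=\frac12-\frac{v^2-v^4/2}{1-u^2}.
\]
As $t\to\infty$ we have $u(\tau)\to0$ and $v(\tau)\to e^{-\tau}$ for each fixed $\tau$. By dominated convergence, the integral of the last fraction over $[0,t]$ tends to $3/8$. So at time $t$ we have $v\to0$ and $2u/\sqrt{1-u^2}\to c_0s$. Since $K(\frac{1-u}{1+u})=\frac{1-u^2}{4u^2}$, this proves the assertion for $0<s<1/4$. The general case follows from Vitali's theorem.
\end{proof}

Combining this lemma with Theorem \ref{key}, we can map $N$ small pieces of the curve $s\mapsto\Theta(s)e_0$ approximately onto the curve itself.

\begin{proposition}\label{renorm}
There exist an odd integer $N$, numbers $\theta>0$ and $E\ge4/(N+1)$, and admissible self-maps $\Psi_\eps$ of $\B^{N+1}$ of length $\log(E/\eps^2)$, defined for small $\eps>0$, such that for $j=1,\dots,N$ and $\Re s>0$,
\[
\lim_{\eps\to0^+}\Psi_\eps\big(\Theta(-ij\theta+\eps s)e_0\big)=\Theta(s)e_0 .
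\]
\end{proposition}

\begin{proof}
For $N$ large and odd, apply Theorem \ref{key} to $\zeta_j=\Theta(-ij\theta)=e^{ij\theta}+O(N^{-12})$. Let $\psi$ be the resulting map and let $\alpha_j\le\alpha$ be its dilations. Put $d_j=(1-j^2\theta^2/4)^{-1/2}\le2$.

We first equalize the dilations. For $0<\vartheta\le\pi$, the function $\zeta(1-\zeta^2)/(1-2\zeta\cos\vartheta+\zeta^2)$ belongs to $\M_1$. The corresponding map of length $1$ fixes the point $1$ with derivative $\exp(1/(1-\cos\vartheta))$, and this can be any number not smaller than $e^{1/2}$. Taking a direct sum, we obtain an admissible map $\psi_1$ of length $1$ which sends each $e_j$, $j\ge1$, to itself with dilation $4\alpha/(\alpha_jd_j)\ge2$. By \eqref{theta} and two applications of Lemma \ref{window},
\[
d_\B\Big(\psi_1\circ\psi\big(\Theta(-ij\theta+\eps s)e_0\big),\ (1-4\alpha\eps s)e_j\Big)\to0 .
\]

Let $\Psi_\eps=\Phi_t\circ\psi_1\circ\psi$, where $e^{-t/2}=4c_0\alpha\eps$. Since $\Phi_t$ does not increase $d_\B$, Lemma \ref{merge} gives the stated limit. The length of $\Psi_\eps$ is $\log(E/\eps^2)$ with $E=e^{T+1}/(4c_0\alpha)^2$. By Theorem \ref{key}, $NE\ge4$ for large $N$.
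\end{proof}

Fix $N$, $\theta$ and $E$ as in Proposition \ref{renorm}, and regard $\B^{N+1}$ as a slice of $\B^{N+2}$. By the growth estimate in Theorem \ref{ode}, $g(z)=z+O(\|z\|^2)$ uniformly for $g\in S^0(\B^{N+2})$. Hence there are $r_0\in(0,1)$ and an open neighbourhood $\Omega$ of $r_0e_0$ such that
\begin{equation}\label{omega}
\Re\la g(z),e_0\ra\ge r_0/2\qquad\text{for all }z\in\Omega,\ g\in S^0(\B^{N+2}).
\end{equation}

\begin{lemma}\label{gain}
For every $A>0$ there exist $\sigma>0$, a Fej\'er weight $w$, and an admissible self-map $\psi$ of $\B^{N+1}$ of length $T$, such that
\[
\psi\big(\Theta(\sigma(1-il))e_0\big)\in\Omega\quad\text{whenever }w_l\ne0,\qquad e^T\sigma^2\sum_lw_l\ge A .
\]
\end{lemma}

\begin{proof}
The first condition is satisfied if $\psi=\id$, $w$ is the unit mass at $0$, and $\Theta(\sigma)=r_0$. So it suffices to show that, given a triple $(\sigma,w,\psi)$ satisfying the first condition, we can double $e^T\sigma^2\sum w_l$.

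Let $P$ be a large integer and $\eps=\theta/(P\sigma)$. Put $\sigma'=\eps\sigma$ and $\psi'=\psi\circ\Psi_\eps$. Define $w'_{l+jP}=w_lw^0_j$ for $w_l\ne0$ and $1\le j\le N$, where $w^0$ is the weight \eqref{fejer}, and let $w'=0$ elsewhere. For large $P$ the indices $l+jP$ are distinct. Then $w'$ is a Fej\'er weight, since its trigonometric polynomial is the product of that of $w$ at $x$ and that of $w^0$ at $Px$. Moreover,
\[
\sigma'(1-i(l+jP))=-ij\theta+\eps\sigma(1-il).
\]
As $\Omega$ is open, Proposition \ref{renorm} shows that $(\sigma',w',\psi')$ satisfies the first condition for large $P$. The quantity $e^T\sigma^2\sum w_l$ has been multiplied by $E(N+1)/2\ge2$.
\end{proof}

To obtain a single mapping we use the last basis vector $e_*:=e_{N+1}$. It keeps one boundary point in reserve, from which the construction can be restarted.

\begin{lemma}\label{restart}
Let $\varphi$ be an admissible self-map of $\B^{N+2}$ which sends $e_0$ to $e_*$, and let $B>0$. Then there is an admissible map $\Xi$, of length at least $1$ and sending $e_*$ to itself, with the following property. If $T'$ is the length of $\Xi\circ\varphi$ and $g\in S^0(\B^{N+2})$, then $f=e^{T'}g\circ\Xi\circ\varphi$ satisfies $\sup_k|a_k(f)|/k>B$.
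\end{lemma}

\begin{proof}
By Remark \ref{any}, there is an admissible map $\varphi_1$ of length $1$ which sends $e_*$ to $e_*$ and $\Theta(-i)e_*$ to $e_0$. By Lemma \ref{window}, \eqref{koebe} and \eqref{theta}, there are constants $c_1,c_2>0$, depending only on $\varphi_1$ and $\varphi$, such that for $\Re s>0$
\begin{align*}
\kappa_{t_1}\circ\varphi_1\big(\Theta(-i+\eps_1s)e_*\big)&\to\Theta(s)e_0&&\text{as }\eps_1\to0^+,\quad e^{t_1}=c_1/\eps_1^2,\\
\kappa_{t_2}\circ\varphi\big(e^{-\eps_2s}e_0\big)&\to\Theta(s)e_*&&\text{as }\eps_2\to0^+,\quad e^{t_2}=c_2/\eps_2^2 .
\end{align*}
Let $\sigma,w,\psi,T$ be given by Lemma \ref{gain} for a large $A$, and set
\[
\Xi:=(\psi\oplus\kappa_T)\circ\kappa_{t_1}\circ\varphi_1\circ\kappa_{t_2},
\]
where in the direct sum $\kappa_T$ acts on the last coordinate. Every factor sends $e_*$ to itself.

Choose first $\eps_1$ and then $\eps_2$ small enough, and put $\sigma'=\eps_1\eps_2\sigma$. By the two limits above, $\Xi\circ\varphi$ maps the finitely many points
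\[
p_l:=\exp\big(-\eps_2(-i+\eps_1\sigma(1-il))\big)e_0=e^{i\eps_2}e^{-\sigma'+il\sigma'}e_0,\qquad w_l\ne0,
\]
into $\Omega$. By \eqref{omega},
\[
\Re\sum_lw_l\la f(p_l),e_0\ra\ge\frac{r_0}2e^{T+t_1+t_2}\sum_lw_l\ge\frac{r_0c_1c_2A}{2\sigma'^2}.
\]
We may assume $\eps_2$ so small that Lemma \ref{test} applies with $\sigma'$ in place of both $\sigma$ and $\theta$. If $|a_k(f)|\le Bk$ for all $k$, that lemma bounds the left hand side by $CB/\sigma'^2$. This is impossible if $A>2CB/(r_0c_1c_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $n_0=N+2$. By Remark \ref{any} there is an admissible map $\Xi_0$ sending $e_0$ to $e_*$. For $m\ge1$, define $\Xi_m$ inductively by applying Lemma \ref{restart} to $\varphi=\Xi_{m-1}\circ\cdots\circ\Xi_0$ and $B=m$.

The sum of the lengths of the maps $\Xi_m$ is infinite. Concatenating their vector fields, we obtain a normalized Herglotz vector field on $[0,+\infty)$, and hence a mapping $f\in S^0(\B^{n_0})$. Let $T_m$ be the length of $\Xi_m\circ\cdots\circ\Xi_0$. Then
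\[
f=e^{T_m}g_m\circ\Xi_m\circ\cdots\circ\Xi_0,
\]
where $g_m\in S^0(\B^{n_0})$ is generated by the vector field shifted by $T_m$. Therefore $\sup_k|a_k(f)|/k>m$ for every $m$. For $n>n_0$, take the direct sum of $f$ and the identity.
\end{proof}

\medbreak
{\bf Question:} does Littlewood's estimate fail already in $S^0(\B^2)$? Does it fail for starlike mappings of some Euclidean ball?

\medbreak
Our construction needs many dimensions in order to absorb the constants of Theorem \ref{key}, and its vector fields depend on time in an essential way. If starlike mappings did satisfy $a_k=O(k)$, then in the ball the order of growth of the coefficients would distinguish semigroups from general evolution families.

\end{document}
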